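\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Bulk}{\mathsf{D}_{*}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pot}{\mathrm{Pot}_N}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[An elementary proof of the LLN for the 2D Coulomb gas potential]{An elementary proof of the law of large numbers for the maximum of the two-dimensional Coulomb gas potential}
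\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lambert, Lebl\'e and Zeitouni showed that, at every inverse temperature $\beta$, the bulk maximum of the potential of a planar Coulomb gas with $N$ particles is asymptotic to $\beta^{-1/2}\log N$. We give a short, self-contained proof. It rests on two changes of variables: a smooth displacement of all the particles, and the relocation of finitely many of them.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting and main result}

\subsubsection*{The model}
Identify the plane with $\C$ and fix $\beta>0$. The two-dimensional Coulomb gas is the random configuration $X=(x_1,\dots,x_N)\in\C^N$ whose law $\P$ has density
\begin{equation}\label{eq:p}
p(X)=\frac{1}{Z_{N,\beta}}\prod_{i<j}|x_i-x_j|^{\beta}\,\exp\Big(-\frac{\beta N}{2}\sum_{i=1}^N|x_i|^2\Big).
\end{equation}
We write $\D(z,s)$ for the closed disk with center $z$ and radius $s$, with the abbreviations $\D_r=\D(0,r)$ and $\D=\D_1$. Let $\mu$ be the uniform probability measure on $\D$. The potential of the gas is
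\[
\Pot(z):=\sum_{i=1}^N\log|z-x_i|-N\int\log|z-x|\,\d\mu(x).
\]

\subsubsection*{Main result}
Our purpose is to give a new proof of the main theorem of \cite{LLZ}.

\begin{theorem}\label{thm:main}
For every $\beta>0$ and every $r\in(0,1)$,
\[
\frac{1}{\log N}\max_{z\in\D_r}\Pot(z)\longrightarrow\frac{1}{\sqrt\beta}\qquad\text{in probability as }N\to\infty.
\]
\end{theorem}

No earlier result on Coulomb gases or on logarithmically correlated fields is assumed. The tools are textbook ones: subharmonicity, Lagrange interpolation, Hadamard's inequality and Taylor's formula.

\subsection{Connections with the literature}
For $\beta=2$, the particles are the eigenvalues of a Ginibre matrix, and Theorem~\ref{thm:main} is due to Lambert \cite{Lam}. The case of arbitrary $\beta$ was settled in \cite{LLZ}. Peilen \cite{Pei} extended it to general confining potentials, building on the same proof.

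That proof computes joint exponential moments of a regularized potential up to a factor $1+o(1)$. It relies on the local energy laws of Armstrong and Serfaty \cite{AS}, and on Serfaty's expansions of the energy and of the free energy \cite{Ser}. The free energy expansion serves to show that the so-called anisotropy term of \cite{LS} (see also \cite{BBNY}) is small. The lower bound then comes from a convergence theorem for multiplicative chaos \cite{LOS,CFLW}. The present proof uses none of these results.

\subsection{Comments on the strategy}
Several of our ingredients have a history.
\begin{itemize}
\item The a priori bounds of Section~\ref{sec:apriori} follow the Lagrange polynomial method of Ameur \cite{Ame}, developed further in \cite{AR,MR}. The exact law of $\sum_i|x_i|^2$ is also used in \cite{LLZ}.
\item Expanding the Gibbs weight along a small displacement goes back, for log-gases, to Johansson \cite{Joh}. In the plane it is central to \cite{LS,BBNY,Ser}.
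\item Relocating a few particles and averaging over their new positions is in the spirit of Thoma's isotropic averaging \cite{Tho}.
\item The lower bound adapts an idea of Garban, Holden, Sep\'ulveda and Sun \cite[Section~3]{GHSS}, who compare a Gaussian free field with its shift by a logarithm at a random point. We add a barrier condition, as is customary for logarithmically correlated fields (see e.g.\ \cite{Ber}).
\end{itemize}
The step that appears to be new is Proposition~\ref{prop:reloc}. There we compose a displacement with a relocation that undoes its effect on the charge distribution. This takes the place of the anisotropy estimate.

\subsection{Sketch of the proof}
Put $n=\frac12\log N$. For a suitable test function $\phi$, the displacement $x\mapsto x-\nabla\phi(x)/2N$ adds $\phi$ to the potential. It multiplies the probability by about $\exp(-\beta W(\phi)-\frac\beta2\|\phi\|^2)$, where $\|\phi\|$ is the Dirichlet norm and $W(\phi)$ is an explicit random variable, linear in $\phi$. Since probabilities are at most $1$, the variable $W(\phi)$ has sub-Gaussian tails. We mostly take $\phi=\phi_z$, a truncation of $-\log|\cdot-z|$ with $\|\phi_z\|^2\approx n$.

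\subsubsection*{Upper bound}
It is enough to show that $\Pot(z)\le W(\phi_z)+\delta n$ with overwhelming probability. To do so, we push $k$ units of charge away from $z$ by a displacement, and then bring $k$ individual particles to $z$. The terms quadratic in $k$ cancel, and the operation multiplies the probability by roughly $\exp(\beta k(\Pot(z)-W(\phi_z)))$, or more. As $k$ is arbitrary, the difference $\Pot(z)-W(\phi_z)$ is very rarely large.

\subsubsection*{Lower bound}
Take a configuration whose maximum is too small, and create a high point at a random place $z$ by a displacement. The new configuration has very few high points, so $z$ can nearly be recovered from it. The operation therefore produces more probability than it consumes, and the original configurations must have been rare.

\subsection{Open problems}
Our errors are $o(\log N)$, so the argument says nothing on the expected $\log\log N$ correction. Nor does it recover the convergence to multiplicative chaos proved in \cite{LLZ}. The displacements we use vanish near $\partial\D$, and the maximum over the whole disk is not treated.

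\subsection{Notation}
Throughout, $N$ is large and
\[
n:=\tfrac12\log N,\qquad \lambda:=N^{-1/2},\qquad \rho:=e^{-\sqrt{\log N}},\qquad \epsilon:=\lambda/\rho,\qquad \omega:=(\log N)^{3/4}.
\]
Thus $N\epsilon^2=\rho^{-2}$, both $\omega$ and $\log(1/\rho)$ are $o(n)$, and $\rho$ is smaller than any negative power of $\log N$. The \emph{bulk} is $\Bulk:=\D_{1-3\rho}$.
\begin{itemize}
\item We set $\bX:=\sum_i\delta_{x_i}$ and $\bL(f):=\int f\,\d(\bX-N\mu)$.
\item $|S|$ is the Lebesgue measure of $S$, and $\avg_S$ is the Lebesgue average over $S$.
\item $f\preceq g$ means $|f|\le Cg$, and $f\lessapprox g$ means $|f|\le C(\log N)^Cg$.
\item Constants and $o(\cdot)$ terms may depend on $\beta$ and on parameters that are fixed independently of $N$. They are uniform in the configuration, and in the points and scales involved.
\end{itemize}

\section{Preliminaries}

\subsection{Re-writing the potential}
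Let $V(z):=(|z|^2-1)/2$. Let $\zeta:=0$ on $\D$ and $\zeta:=V-\log|\cdot|\ge0$ outside $\D$, so that $\int\log|z-x|\,\d\mu(x)=V(z)-\zeta(z)$. Define
\[
U(z):=\sum_{i}\log|z-x_i|-NV(z),\qquad U^j(z):=\sum_{i\ne j}\log|z-x_i|-NV(z).
\]
We write $U_X$, $U_X^j$ when the configuration must be specified. We have $\Pot=U+N\zeta$, and in particular $\Pot=U$ on $\D$.

Let $u$ be either $U$ or $U^j$. For every $z\in\C$,
\begin{equation}\label{eq:sub}
u(z)\le\avg_{\D(z,\lambda)}u+\tfrac14\qquad\text{and}\qquad u(z)\le\max_{\D}u-N\zeta(z).
\end{equation}
The first inequality holds because $u+N|\cdot-z|^2/2$ is subharmonic. The second is the maximum principle for $u+N\zeta$, which is subharmonic and bounded above outside $\D$. We set $M_j:=\max_\C U^j$. Averaging $U^j$ over the unit circle shows that $M_j\ge0$.

\subsection{A priori bounds}\label{sec:apriori}
Let $\G$ be the event that
\begin{equation}\label{eq:G}
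\Big|\sum_i|x_i|^2-\frac N2\Big|\le\omega\qquad\text{and}\qquad U^j(x_j)\ge M_j-\log^2N\quad\text{for all }j.
\end{equation}

\begin{lemma}\label{lem:G}
For every fixed $A$, we have $\P(\G^c)\le N^{-A}$ for $N$ large.
\end{lemma}

\begin{proof}
Polar coordinates in $\C^N$ show that $\frac{\beta N}{2}\sum_i|x_i|^2$ is a Gamma variable with shape parameter $N+\beta N(N-1)/4$. By Chernoff's bound, the first condition fails with probability at most $2e^{-c\omega^2}$.

Given the other particles, $x_j$ has a density proportional to $e^{\beta U^j}$. By \eqref{eq:sub} at a maximum point and Jensen's inequality, $\int e^{\beta U^j}\ge\pi\lambda^2e^{\beta(M_j-1/4)}$. The conditional density is therefore at most $CNe^{\beta(U^j-M_j)}$. Using $U^j-M_j\le-N\zeta$, we get
\[
\P\big(U^j(x_j)<M_j-\log^2N\big)\le CNe^{-\frac\beta2\log^2N}\int_\C e^{-\beta N\zeta/2}\le C'Ne^{-\frac\beta2\log^2N}.
\]
A union bound over $j$ finishes the proof.
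\end{proof}

Call an index $j$ \emph{low} if $x_j\in\Bulk$ and $U^j(x_j)\le n+\omega$. The next lemma is deterministic.

\begin{lemma}\label{lem:apriori}
The following hold on $\G$.
\begin{enumerate}
\item[(a)] $U\le2\log^2N$ on $\C$, and $U(z)\ge-2\log^2N+\log\dist(z,X)$ for $z\in\D$.
\item[(b)] $\bX(\D(z,s))\lessapprox Ns^2$ for all $z\in\D$ and $s\ge\lambda$.
\item[(c)] If $f:\C\to\C$ is smooth, bounded, and harmonic outside $\D$, then
\[
\bL(f)\lessapprox\int_\D|\Delta f|+N^{-3}\sup|\Delta f|.
\]
\item[(d)] $\int U\,\d\mu\ge-\omega$.
\item[(e)] At least $N/\log^2N$ indices are low.
\end{enumerate}
\end{lemma}

\begin{proof}
From \eqref{eq:sub}, \eqref{eq:G} and $M_j\ge0$ we obtain, for all $j$,
\begin{equation}\label{eq:each}
U^j(x_j)\ge-\log^2N,\qquad N\zeta(x_j)\le\log^2N.
\end{equation}
Next, row $i$ of the matrix $\big(x_i^l\sqrt{N^l/l!}\,\big)_{1\le i\le N,\,0\le l<N}$ has squared norm at most $e^{N|x_i|^2}$. Hadamard's inequality and Stirling's formula give
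\[
2\sum_{i<j}\log|x_i-x_j|\le N\sum_i|x_i|^2+\sum_{l<N}\log\frac{l!}{N^l}=N\sum_i|x_i|^2-\frac34N^2+Nn+O(N).
\]
Subtracting $N\sum_jV(x_j)$ and using \eqref{eq:G}, we find
\begin{equation}\label{eq:had}
\frac1N\sum_jU^j(x_j)\le n+\frac\omega2+O(1).
\end{equation}

(a) By \eqref{eq:had} and \eqref{eq:G}, some $j$ has $M_j\le\log N+\log^2N$, and $|x_j|\le2$ by \eqref{eq:each}. So $U\le M_j+\log3\le2\log^2N$ on $\D$, and then on $\C$ by \eqref{eq:sub}.

For the lower bound, fix $z\in\D$ distinct from the $x_i$. Put $P(x):=\prod_i(x-x_i)$ and $Q(x):=\sum_{l<N}(N\bar zx)^l/l!$. Lagrange's interpolation formula reads
\[
\frac{Q(z)}{P(z)}=\sum_j\frac{Q(x_j)}{P'(x_j)(z-x_j)}.
\]
Here $|P(z)|=e^{U(z)+NV(z)}$, $|P'(x_j)|=e^{U^j(x_j)+NV(x_j)}$ and $|Q(x_j)|\le e^{N(|z|^2+|x_j|^2)/2}$. Moreover $Q(z)\ge ce^{N|z|^2}$, since a Poisson variable of mean at most $N$ is less than $N$ with probability at least some $c>0$. The Gaussian factors cancel, and we are left with
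\[
c\,e^{-U(z)}\le\sum_j\frac{e^{-U^j(x_j)}}{|z-x_j|}\le\frac{Ne^{\log^2N}}{\dist(z,X)}.
\]

(b) Comparing areas, we find $z'\in\D\cap\D(z,\lambda)$ with $\dist(z',X)\ge N^{-2}$. Apply Jensen's formula on $\D(z',4s)$ and use (a). This gives
\[
\bX(\D(z',2s))\log2\le\sup U-U(z')+8Ns^2\le5\log^2N+8Ns^2,
\]
and $\D(z,s)\subset\D(z',2s)$.

(c) By Liouville's theorem, $f$ differs from $\frac1{2\pi}\log|\cdot|*\Delta f$ by a constant. Hence $\bL(f)=\frac1{2\pi}\int_\D U\Delta f$. By (a), we have $U\lessapprox1$ on $\D\setminus\bigcup_i\D(x_i,N^{-2})$, and the integral of $|U|$ over the rest of $\D$ is $\lessapprox N^{-3}$.

(d) Apply (c) to a function with $\one_{\D_{1-4\rho}}\le f\le\one_{\Bulk}$ and $\Delta f\preceq\rho^{-2}$. It shows that only $O(N\rho)$ particles lie outside $\Bulk$. With \eqref{eq:each}, this yields $\sum_i\zeta(x_i)=o(1)$. Since $\int V\d\mu=-1/4$,
\[
\int U\,\d\mu=\sum_i(V-\zeta)(x_i)+\frac N4=\frac12\Big(\sum_i|x_i|^2-\frac N2\Big)-o(1)\ge-\omega.
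\]

(e) By \eqref{eq:each} and \eqref{eq:had}, the proportion of indices with $U^j(x_j)\le n+\omega$ is at least $\omega/(3\log^2N)$. We have just seen that the proportion with $x_j\notin\Bulk$ is $O(\rho)$.
\end{proof}

\subsection{Test functions}
Fix a smooth radial function $\Lambda$ which is constant on $\D$ and equals $\log|x|$ for $|x|\ge2$. Set $\Lambda_s(x):=\log s+\Lambda(x/s)$. For $z\in\Bulk$ and $\epsilon\le s\le\rho$, define
\[
\phi_{z,s}(x):=\Lambda_\rho(x-z)-\Lambda_s(x-z),\qquad \phi_z:=\phi_{z,\epsilon}.
\]
The function $\phi_{z,s}$ is supported in $\D(z,2\rho)\subset\D_{1-\rho}$, and equals $\log(\rho/s)$ on $\D(z,s)$. For $x\in\D$,
\begin{equation}\label{eq:bump}
\phi_{z,s}(x)\le-\log(s+|x-z|)+O(1),\qquad |\nabla^l\phi_{z,s}(x)|\preceq(s+|x-z|)^{-l}\quad(l=1,2,3).
\end{equation}
Write $\|\phi\|^2:=\frac1{2\pi}\int|\nabla\phi|^2$. Then $\|\phi_{z,s}\|^2=\log(\rho/s)+O(1)$. In particular,
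\begin{equation}\label{eq:norm}
\phi_z(z)=n+o(n),\qquad\|\phi_z\|^2=n+o(n),\qquad \|\phi_{z,s}\|^2\le n.
\end{equation}
Similarly, $\|\phi_y-\phi_{y,s}\|^2=\log(s/\epsilon)+O(1)$. If $|y-z|\le s$, then $\|\phi_{y,s}-\phi_{z,s}\|=O(1)$ by \eqref{eq:bump} with $l=2$. Therefore
\begin{equation}\label{eq:incr}
\|\phi_y-\phi_{z,s}\|^2\le n+\log s+o(n)\qquad\text{if }|y-z|\le s.
\end{equation}
We call $\phi$ \emph{admissible} if it is a real linear combination of functions $\phi_{z,s}$, with the number of terms and the coefficients bounded independently of $N$. Constants may depend on these bounds.

\subsection{Displacing the particles}
For an admissible $\phi$, view $\nabla\phi=2\bar\partial\phi$ as a complex function and set
\[
\psi:=-\frac{\nabla\phi}{2N},\qquad T_\phi(x):=x+\psi(x),\qquad K(x,y):=\frac{\psi(x)-\psi(y)}{x-y},\qquad K(x,x):=0.
\]
By \eqref{eq:bump}, $\psi$ is $O(\rho^2)$-Lipschitz. So $T_\phi$ is a diffeomorphism of $\C$, with Jacobian at most $2$. We let it act on configurations coordinate by coordinate, and define
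\[
J_\phi(X):=\frac{p(T_\phi X)}{p(X)}\prod_i\det DT_\phi(x_i).
\]
The change of variables formula says that, for every measurable $S\subset\C^N$,
\begin{equation}\label{eq:cov}
\P(T_\phi S)=\E[\one_SJ_\phi].
\end{equation}
The part of $-\beta^{-1}\log J_\phi$ that is linear in $\phi$ is
\[
W(\phi):=N\sum_i\Re\big(\bar x_i\psi(x_i)\big)-\sum_{i<j}\Re K(x_i,x_j)-\frac1\beta\sum_i\dv\psi(x_i).
\]
All we need to know about this expression is that it is linear in $\phi$ and symmetric in the particles.

\begin{proposition}[Approximate Cameron--Martin formula]\label{prop:CM}
Uniformly in $X\in\G$ and in the admissible function $\phi$,
\begin{equation}\label{eq:CM}
\log J_\phi=-\beta W(\phi)-\frac\beta2\|\phi\|^2+o(1).
\end{equation}
Moreover, with $T=T_\phi$, uniformly in $y\in\C$ and in $j$,
\begin{equation}\label{eq:shift}
U_{TX}(Ty)=U_X(y)+\phi(y)+o(1),\qquad U^j_{TX}(Tx_j)=U^j_X(x_j)+\phi(x_j)+o(1).
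\end{equation}
\end{proposition}

The proof is a Taylor expansion, with errors controlled by Lemma~\ref{lem:apriori}. It is given in Appendix~\ref{app}. Combining $\E[J_{-t\phi}]=1$, \eqref{eq:CM} and Markov's inequality, we obtain for every fixed $t>0$ and all real $u$:
\begin{equation}\label{eq:tail}
\P\big(\G,\ W(\phi)\ge u\big)\le2\exp\Big(-\beta tu+\frac{\beta t^2}{2}\|\phi\|^2\Big).
\end{equation}

\section{Law of large numbers: upper bound}\label{sec:UB}

Since $\log N=2n$, the upper bound in Theorem~\ref{thm:main} is the following statement.

\begin{proposition}\label{prop:UB}
If $r\in(0,1)$ and $\alpha>2/\sqrt\beta$, then $\P(\max_{\D_r}U\ge\alpha n)\to0$.
\end{proposition}

\subsection{Relocating $k$ particles}

\begin{proposition}\label{prop:reloc}
Fix $\delta,A>0$. For $N$ large and all $z\in\Bulk$,
\[
\P\big(U(z)\ge W(\phi_z)+\delta n\big)\le N^{-A}.
\]
\end{proposition}

\begin{proof}
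Let $E:=\G\cap\{U(z)\ge W(\phi_z)+2\delta n\}$. We show that for every fixed integer $k\ge1$,
\begin{equation}\label{eq:goal}
\P(E)\le\exp\big(-\beta k\min(\delta,\delta^2/2)\,n+o(n)\big).
\end{equation}
As $k$ and $\delta$ are arbitrary, this and Lemma~\ref{lem:G} imply the proposition.

\smallskip
\textbf{1. Choosing the particles.}
Write $X=(w,X')$, where $w=(w_1,\dots,w_k)$ lists the first $k$ particles. Let $\Omega$ be the set of $w\in\Bulk^k$ for which $z,w_1,\dots,w_k$ are at mutual distances greater than $4\rho$. Let $F$ be the event that $w\in\Omega$ and that the indices $1,\dots,k$ are low.

On $\G$ there are at least $N/\log^2N$ low indices, whereas a disk of radius $4\rho$ centered in $\D$ contains $\lessapprox N\rho^2$ particles (Lemma~\ref{lem:apriori}(e) and (b)). Choosing indices one after another, we find at least $(N/(2\log^2N))^k$ ordered $k$-tuples of low indices whose positions lie in $\Omega$. Since $E$ and $\P$ are invariant under relabeling,
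\begin{equation}\label{eq:exch}
\P(E)\le(2\log^2N)^k\,\P(E\cap F).
\end{equation}

\smallskip
\textbf{2. Two test functions.}
For $w\in\Omega$, put
\[
\chi:=\sum_{j\le k}\phi_{w_j},\qquad \phi:=k\phi_z-\chi.
\]
The $k+1$ functions involved have disjoint supports. By \eqref{eq:norm}, up to errors $o(n)$,
\begin{equation}\label{eq:values}
\|\chi\|^2=kn,\qquad\|\phi\|^2=(k^2+k)n,\qquad\phi(z)=kn,\qquad\phi(w_j)=-n.
\end{equation}
Both $\chi$ and $\phi$ are constant near each of the points $z,w_1,\dots,w_k$. So the associated displacements are the identity near these points, and they act on $X'$ only. Although they depend on $w$, we can therefore freeze $w$ and change variables in $X'$.

For instance, this gives $\E[\one_{w\in\Omega}\,J_{\delta\chi}]=\P(w\in\Omega)\le1$. On $\G\cap F\cap\{W(\chi)\le-k\delta n\}$, we have $\log J_{\delta\chi}\ge\beta k\delta^2n/2-o(n)$ by \eqref{eq:CM}. Hence
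\begin{equation}\label{eq:chi}
\P\big(\G\cap F,\ W(\chi)\le-k\delta n\big)\le e^{-\beta k\delta^2n/2+o(n)}.
\end{equation}
It remains to bound the probability of $E':=E\cap F\cap\{W(\chi)>-k\delta n\}$.

\smallskip
\textbf{3. The gain.}
Let $T:=T_\phi$ and $Y:=TX=(w,TX')$. After this displacement, we move the first $k$ particles to positions $y=(y_1,\dots,y_k)\in\D(z,\lambda)^k$. The resulting change of weight is
\[
R(X,y):=J_\phi(X)\,\frac{p(y,TX')}{p(w,TX')}.
\]
We estimate the two factors on $E'$. There $W(\phi)=kW(\phi_z)-W(\chi)\le kU_X(z)-k\delta n$. So \eqref{eq:CM} and \eqref{eq:values} give
\begin{equation}\label{eq:gain1}
\frac1\beta\log J_\phi\ge-kU_X(z)+k\delta n-\frac{k^2+k}{2}\,n-o(n).
\end{equation}
For the second factor, \eqref{eq:p} gives the identity below, where all indices run from $1$ to $k$:
\begin{multline*}
\frac1\beta\log\frac{p(y,TX')}{p(w,TX')}=\sum_jU_Y(y_j)-\sum_jU_Y^j(w_j)+\sum_{j<l}\log|y_j-y_l|\\
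+\sum_{j<l}\log|w_j-w_l|-\sum_{j,l}\log|y_j-w_l|.
\end{multline*}
The last two sums are $o(n)$, since the distances in them lie in $[\rho,3]$. We average the other terms over $y\in\D(z,\lambda)^k$.
\begin{itemize}
\item The average of $U_Y(y_j)$ is at least $U_Y(z)-\frac14=U_X(z)+kn+o(n)$, by \eqref{eq:sub} and \eqref{eq:shift}.
\item We have $U_Y^j(w_j)=U_X^j(w_j)-n+o(n)\le o(n)$, by \eqref{eq:shift} and because $j$ is low.
\item The average of $\log|y_j-y_l|$ is $-n+O(1)$, by scaling.
\end{itemize}
Since $k^2-k(k-1)/2=(k^2+k)/2$, we arrive at
\begin{equation}\label{eq:gain2}
\avg_y\frac1\beta\log\frac{p(y,TX')}{p(w,TX')}\ge kU_X(z)+\frac{k^2+k}{2}\,n-o(n).
\end{equation}
Add \eqref{eq:gain1} and \eqref{eq:gain2}, and apply Jensen's inequality:
\begin{equation}\label{eq:gain}
\avg_yR(X,y)\ge e^{\beta k\delta n-o(n)}\qquad\text{on }E'.
\end{equation}

\smallskip
\textbf{4. Conclusion.}
By definition, $p(X)R(X,y)=p(y,TX')\prod_{i>k}\det DT(x_i)$. For fixed $w$ and $y$, the integral of this over $X'$ is the joint density of the first $k$ particles, evaluated at $y$. Using $|\Omega|\le\pi^k$, exchangeability, Lemma~\ref{lem:apriori}(b) and Lemma~\ref{lem:G}, we get
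\[
\E\Big[\one_{w\in\Omega}\avg_yR(X,y)\Big]=\frac{|\Omega|}{(\pi\lambda^2)^k}\,\P\big(x_1,\dots,x_k\in\D(z,\lambda)\big)\le\E\big[\bX(\D(z,\lambda))^k\big]\lessapprox1.
\]
Thus $\P(E')\le e^{-\beta k\delta n+o(n)}$ by \eqref{eq:gain}. Together with \eqref{eq:exch} and \eqref{eq:chi}, this proves \eqref{eq:goal}.
\end{proof}

\subsection{One-point tail estimate and proof of the upper bound}

\begin{corollary}\label{cor:one}
For fixed $\alpha>0$, uniformly in $z\in\Bulk$, we have $\P(U(z)\ge\alpha n)\le e^{-\beta\alpha^2n/2+o(n)}$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:reloc}, Lemma~\ref{lem:G}, and \eqref{eq:tail} with $\phi=\phi_z$, $t=\alpha$ and $u=(\alpha-\delta)n$. Then let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:UB}]
Pick $\alpha'\in(2/\sqrt\beta,\alpha)$ and let $H:=\{z\in\Bulk:U(z)\ge\alpha'n\}$. Since $\beta\alpha'^2/2>2$ and $N=e^{2n}$, Corollary~\ref{cor:one} gives $\E|H|\le N^{-1-\eta}$ for some $\eta>0$.

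Suppose that $\G$ holds and that $U(z)\ge\alpha n$ for some $z\in\D_r$. Then $\D(z,\lambda)\subset\Bulk$, and by \eqref{eq:sub} and Lemma~\ref{lem:apriori}(a),
\[
\alpha n-\tfrac14\le\avg_{\D(z,\lambda)}U\le\alpha'n+2\log^2N\,\frac{|H|}{\pi\lambda^2}.
\]
This forces $|H|\ge c/(N\log N)$ for some $c>0$. By Markov's inequality, the probability of that tends to $0$.
\end{proof}

\section{Law of large numbers: lower bound}\label{sec:LB}

The next proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:LB}
If $r\in(0,1)$ and $0<\alpha<2/\sqrt\beta$, then the event $\B:=\{\max_{\D_r}U\le\alpha n\}$ satisfies $\P(\B)\to0$.
\end{proposition}

\subsection{The potential at a typical point}

\begin{lemma}\label{lem:typ}
For every $\delta>0$, we have $\int_\D\P(U(z)<-\delta n)\,\d z\to0$.
\end{lemma}

\begin{proof}
Fix $\eta>0$. On $\G$, Lemma~\ref{lem:apriori}(d) and (a) bound the negative part of $U$ by
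\[
\int U_-\,\d\mu\le\omega+\int U_+\,\d\mu\le\omega+\eta n+2\log^2N\ \mu(\{U\ge\eta n\}).
\]
The last term has expectation $o(1)$, by Corollary~\ref{cor:one} and because $\mu(\D\setminus\Bulk)\le6\rho$. Since $\eta$ is arbitrary, $\E[\one_\G\int U_-\d\mu]=o(n)$. The lemma follows from Markov's inequality.
\end{proof}

\subsection{Creating a high point}
Fix $\gamma\in(\alpha,2/\sqrt\beta)$, and set
\[
a:=\frac{\beta\gamma^2}{2}<2,\qquad b:=\frac{\gamma-\alpha}{2\gamma},\qquad c:=\frac{(2-a)b}{3}.
\]
Then fix $\delta>0$ with $6\delta<\gamma-\alpha$ and $7\beta\gamma\delta\le c$. The set of \emph{high points} of a configuration $X$ is
\[
\Theta(X):=\{y\in\D_r:U_X(y)\ge(\gamma-2\delta)n\}.
\]
For $z\in\D_{r/2}$, let $T_z:=T_{\gamma\phi_z}$. This map fixes $z$ and maps $\D_r$ onto itself.

Call \emph{dyadic} the scales $s=2^j\epsilon$ with $j\ge0$ an integer, and introduce the barrier event
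\[
\B_z:=\B\cap\G\cap\{W(\phi_{z,s})\le\delta n\text{ for every dyadic }s\le\rho\}.
\]
There are $O(n)$ such scales. By Lemma~\ref{lem:G}, \eqref{eq:norm} and \eqref{eq:tail} with $t=\delta$,
\begin{equation}\label{eq:barrier}
\P(\B\setminus\B_z)\to0\qquad\text{uniformly in }z\in\D_{r/2}.
\end{equation}
On $\B_z$, the displacement $T_z$ creates few high points.

\begin{lemma}\label{lem:few}
For $N$ large and all $z\in\D_{r/2}$, we have $\E\big[\one_{\B_z}|\Theta(T_zX)|\big]\le e^{-(a+2c)n}$.
\end{lemma}

\begin{proof}
Let
\[
\Theta_z:=\{y\in\D_r:U_X(y)+\gamma\phi_z(y)\ge(\gamma-3\delta)n\}.
\]
On $\G$, \eqref{eq:shift} gives $\Theta(T_zX)\subset T_z\Theta_z$, and so $|\Theta(T_zX)|\le2|\Theta_z|$.

Fix $y\in\D_r$, and let $s=e^{-m}$ be the smallest dyadic scale with $s\ge|y-z|$. By \eqref{eq:bump}, $\phi_z(y)\le m+O(1)$. If $\B_z$ holds and $y\in\Theta_z$, we thus have
\[
\alpha n\ge U_X(y)\ge\gamma(n-m)-3\delta n-O(1).
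\]
As $6\delta<\gamma-\alpha$, this is only possible if $m\ge bn$. In particular $s\le\rho$, and the barrier applies at scale $s$.

By Proposition~\ref{prop:reloc}, $W(\phi_y)\ge U_X(y)-\delta n$ outside an event of probability $N^{-2}$. When this holds as well, linearity of $W$ gives
\[
W(\phi_y-\phi_{z,s})\ge\gamma(n-m)-6\delta n.
\]
Now use \eqref{eq:tail} with $t=\gamma$, together with the bound $\|\phi_y-\phi_{z,s}\|^2\le n-m+o(n)$ from \eqref{eq:incr}:
\[
\P(\B_z,\ y\in\Theta_z)\le N^{-2}+\exp\big(-a(n-m)+6\beta\gamma\delta n+o(n)\big).
\]
The points $y$ with a given value of $m$ have total area at most $\pi e^{-2m}$. Summing over the $O(n)$ values $m\ge bn$, and recalling that $a<2$, we obtain
\[
\E\big[\one_{\B_z}|\Theta_z|\big]\le\pi N^{-2}+\exp\big(-an-(2-a)bn+6\beta\gamma\delta n+o(n)\big).
\]
The lemma follows, since $(2-a)b=3c$, $6\beta\gamma\delta<c$ and $a+2c<4$.
\end{proof}

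\subsection{Proof of the lower bound}
For $z\in\D_{r/2}$, define
\[
S_z:=\B_z\cap\{U_X(z)\ge-\delta n\}\cap\big\{|\Theta(T_zX)|\le e^{-(a+c)n}\big\}.
\]
By \eqref{eq:barrier}, Lemma~\ref{lem:typ}, and Lemma~\ref{lem:few} with Markov's inequality,
\begin{equation}\label{eq:S}
|\D_{r/2}|\,\P(\B)\le\int_{\D_{r/2}}\P(S_z)\,\d z+o(1).
\end{equation}
On $S_z$ we have $W(\phi_z)\le\delta n$. So \eqref{eq:cov}, \eqref{eq:CM} and \eqref{eq:norm} give
\[
\P(T_zS_z)\ge e^{-(a+\beta\gamma\delta)n-o(n)}\,\P(S_z).
\]
On the other hand, every $Y\in T_zS_z$ satisfies $z\in\Theta(Y)$, by \eqref{eq:shift} and \eqref{eq:norm}. It also satisfies $|\Theta(Y)|\le e^{-(a+c)n}$. By Fubini's theorem,
\[
\int_{\D_{r/2}}\P(T_zS_z)\,\d z\le\E\Big[|\Theta|\,\one_{|\Theta|\le e^{-(a+c)n}}\Big]\le e^{-(a+c)n}.
\]
Hence the integral in \eqref{eq:S} is at most $e^{-(c-\beta\gamma\delta)n+o(n)}$, which tends to $0$. This proves Proposition~\ref{prop:LB}, and with it Theorem~\ref{thm:main}. \qed

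\appendix
\section{Proof of Proposition~\ref{prop:CM}}\label{app}

We work on $\G$. Let $d(x)$ be $\epsilon$ plus the distance from $x$ to the set of centers of the functions $\phi_{z,s}$ making up $\phi$. Put
\[
\kappa(x):=\frac1{N\epsilon\,d(x)}\le\rho^2.
\]
The function $d$ is $1$-Lipschitz, and $|\nabla^l\psi|\preceq1/(Nd^{\,l+1})$ for $l=0,1,2$ by \eqref{eq:bump}. Summing Lemma~\ref{lem:apriori}(b) over dyadic annuli around the centers gives
\begin{equation}\label{eq:sumd}
\int d^{-2}\,\d(\bX+N\mu)\lessapprox N,\qquad\text{and hence}\qquad\int\kappa^2\,\d(\bX+N\mu)\lessapprox\rho^2.
\end{equation}

\smallskip
\textbf{1. Bounds on the kernel.}
We have
\begin{equation}\label{eq:K}
K(x,y)\preceq\frac1{Nd(x)d(y)}\le\kappa(x).
\end{equation}
Indeed, if $|x-y|\le\frac12\max(d(x),d(y))$, we use the bound on $\nabla\psi$ along the segment $[x,y]$. Otherwise we bound $\psi(x)$ and $\psi(y)$ separately.

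Differentiating $(x-y)K(x,y)=\psi(x)-\psi(y)$ in $y$ gives $|x-y|\,|\nabla_y^lK|\preceq|\nabla^l\psi(y)|+|\nabla_y^{l-1}K|$. Also $|\nabla^l\psi(y)|\preceq\kappa(x)\,d(x)/d(y)^l$ and $d(x)\le d(y)+|x-y|$. It follows that
\begin{equation}\label{eq:dK}
|\nabla_y^lK(x,y)|\preceq\kappa(x)\Big(\frac1{d(y)}+\frac1{|x-y|}\Big)^l,\qquad l=0,1,2.
\end{equation}

\smallskip
\textbf{2. Replacing sums by integrals.}
We claim that, uniformly in $x\in\C$,
\begin{equation}\label{eq:LK}
\bL\big(K(x,\cdot)^\nu\big)\lessapprox\kappa(x)^\nu,\qquad\nu=1,2.
\end{equation}
Let $f:=K(x,\cdot)^\nu$. Let $\theta$ be a cutoff equal to $1$ on $\D(x,\lambda)$ and supported in $\D(x,2\lambda)$, with $|\nabla^l\theta|\preceq\lambda^{-l}$. If $x\in\D$, then $\bL(\theta f)\lessapprox\kappa(x)^\nu$ by \eqref{eq:K} and Lemma~\ref{lem:apriori}(b). If $x\notin\D$, then $\theta f=0$, because $\psi$ is supported in $\D_{1-\rho}$.

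The remainder $g:=(1-\theta)f$ is smooth and bounded. Outside $\D$ it equals $(\psi(x)/(x-y))^\nu$, which is harmonic there. By \eqref{eq:dK},
\[
|\Delta g(y)|\preceq\kappa(x)^\nu\big(d(y)^{-2}+|x-y|^{-2}\big)\one_{|x-y|\ge\lambda}.
\]
So $\int_\D|\Delta g|\lessapprox\kappa(x)^\nu$ and $\sup|\Delta g|\preceq N\kappa(x)^\nu$. Lemma~\ref{lem:apriori}(c) now proves the claim.

\smallskip
\textbf{3. Two integrals.}
We have $\int\frac{\d\mu(y)}{x-y}=\bar x$ for $x\in\D$. By the Cauchy--Pompeiu formula, $\int\frac{\bar\partial\phi(y)}{x-y}\,\d\mu(y)=\phi(x)$ for all $x$. Since $N\psi=-\bar\partial\phi$ vanishes outside $\D$, this gives
\begin{equation}\label{eq:int1}
N\int K(x,y)\,\d\mu(y)=N\bar x\,\psi(x)+\phi(x),\qquad x\in\C.
\end{equation}
Next, let $|x|<1$. The Lipschitz function $y\mapsto(\psi(x)-\psi(y))^2/(x-y)$ has $\partial$-derivative $K(x,y)^2-2K(x,y)\,\partial\psi(y)$. By Stokes' formula, the integral of this derivative over $\D$ is a multiple of
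\[
\oint_{|y|=1}\frac{\d\bar y}{x-y}=-\oint_{|y|=1}\frac{\d y}{y^2(x-y)}=0.
\]
So $\int K^2\,\d\mu(y)=2\int K\,\partial\psi(y)\,\d\mu(y)$. We integrate this over $x$, using \eqref{eq:int1} and the symmetry of $K$:
\begin{equation}\label{eq:int2}
N^2\iint K^2\,\d\mu\,\d\mu=\frac2\pi\int(N\bar y\,\psi+\phi)\,N\partial\psi\,\d y=\frac2\pi\int\partial\phi\,\bar\partial\phi=\|\phi\|^2.
\end{equation}
Here we used $2\bar y\,\psi\,\partial\psi=\partial(\bar y\psi^2)$, and integrated the other term by parts.

\smallskip
\textbf{4. Proof of \eqref{eq:shift}.}
For $y$ distinct from the particles,
\[
U_{TX}(Ty)-U_X(y)=\sum_i\log|1+K(y,x_i)|-N\Re\big(\bar y\,\psi(y)\big)-\frac N2|\psi(y)|^2.
\]
The last term is $O(\rho^2)$, and $\sum_i|K(y,x_i)|^2\preceq\sum_i\kappa(x_i)^2\lessapprox\rho^2$. So the right-hand side equals
\[
\Re\Big(\sum_iK(y,x_i)-N\bar y\,\psi(y)\Big)+o(1),
\]
which is $\phi(y)+o(1)$ by \eqref{eq:LK} and \eqref{eq:int1}. The same computation applies to $U^j$ at $y=x_j$, since $K(x_j,x_j)=0$. If $y$ is a particle, both sides of the first identity in \eqref{eq:shift} are $-\infty$.

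\smallskip
\textbf{5. Proof of \eqref{eq:CM}.}
Write $K_{ij}:=K(x_i,x_j)$. By \eqref{eq:p},
\[
\log J_\phi=\beta\sum_{i<j}\log|1+K_{ij}|-\beta N\sum_i\Big(\Re\big(\bar x_i\psi(x_i)\big)+\tfrac12|\psi(x_i)|^2\Big)+\sum_i\log\det DT(x_i).
\]
We expand $\log|1+K|=\Re K-\frac12\Re K^2+O(|K|^3)$ and $\log\det DT=\dv\psi+O(\kappa^2)$. By \eqref{eq:K} and \eqref{eq:sumd},
\[
\sum_{i,j}|K_{ij}|^3\preceq\frac{\rho^2}{N^2}\Big(\sum_id(x_i)^{-2}\Big)^2\lessapprox\rho^2\qquad\text{and}\qquad\sum_i\kappa(x_i)^2\lessapprox\rho^2.
\]
Therefore
\begin{equation}\label{eq:second}
\log J_\phi=-\beta W(\phi)-\frac\beta4\Re\sum_{i,j}K_{ij}^2-\frac{\beta N}2\sum_i|\psi(x_i)|^2+o(1).
\end{equation}
By the symmetry of $K$, followed by \eqref{eq:LK} and \eqref{eq:sumd},
\[
\sum_{i,j}K_{ij}^2-N^2\iint K^2\,\d\mu\,\d\mu=\int\bL\big(K(x,\cdot)^2\big)\,\d(\bX+N\mu)(x)\lessapprox\rho^2.
\]
So $\sum_{i,j}K_{ij}^2=\|\phi\|^2+o(1)$ by \eqref{eq:int2}. Finally, $\Delta|\psi|^2\preceq N^{-2}d^{-4}$, so Lemma~\ref{lem:apriori}(c) gives $N\bL(|\psi|^2)\lessapprox\rho^2$. Hence
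\[
N\sum_i|\psi(x_i)|^2=N^2\int|\psi|^2\,\d\mu+o(1)=\tfrac12\|\phi\|^2+o(1).
\]
Inserting these two estimates in \eqref{eq:second} yields \eqref{eq:CM}. \qed

\end{document}
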